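# Exact level statistics at the exceptional point of large non-Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Level statistics near exceptional points (EPs) have been described by small-matrix calculations and by a surmise fitted to lattice data. Here we derive them exactly for pseudo-Hermitian Gaussian matrices in the limit of infinite size. The EP survives a symmetry-preserving perturbation comparable to the bandwidth and becomes the vertex of two wedges filled with complex levels. The levels around it converge to a Pfaffian point process whose explicit kernel depends only on the wedge angle. We obtain all correlation functions and the spacing distributions of the symmetry-preserved and symmetry-broken phases, and prove that the level repulsion is linear with the same slope in both. For the tight-binding models behind the surmise, the spacing distribution is an exact transform of a Hermitian gap probability. Its tail exponent is 2 for Poisson levels and 4, rather than the surmised 3, for Wigner–Dyson levels.

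---

Local level statistics are among the few properties of a disordered system that can be predicted without knowing its details. In Hermitian systems they separate extended states, with Wigner–Dyson statistics, from localized states, with Poisson statistics [1]. Complex spectra typically show the cubic repulsion of Ginibre matrices [2]. They fall into three bulk classes [3], for which exact results have recently become available [4]. Further classes appear along the real axis [5] and at the spectral origin [6].

Less is known about exceptional points (EPs), where the real and complex parts of a spectrum meet. Wang and Wang [7] showed that $2\times2$ and $4\times4$ matrices have linear level repulsion on both sides of an EP. For large systems, they fitted the spacing distributions $P_{\rm SP}$ and $P_{\rm SB}$ of the symmetry-preserved and symmetry-broken phases to

$$\tilde P(s)=\tilde c_1s\exp(-\tilde c_2s^{\tilde\alpha}),\tag{1}$$

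with $\tilde\alpha=2$ for localized and $\tilde\alpha=3$ for extended states. The later studies [5,6] use small matrices and numerics, and concern generic real energies or origins singled out by symmetry. To our knowledge, the statistics at an EP of a large matrix have not been derived.

We derive them in this work. First, we find all correlation functions at the EP of an ensemble with generic pseudo-Hermitian disorder. They form a new one-parameter family. Second, we obtain $P_{\rm SP}$ and $P_{\rm SB}$ and prove linear repulsion at infinite size. Third, we determine when Eq. (1) can hold for the lattice models of Ref. [7]. The longer proofs are in the Supplementary Information.

***Symmetry class and ensemble.***—Consider the $2n\times2n$ matrix

$$H=\begin{pmatrix}\kappa+A&W\\-W^\dagger&-\kappa+B\end{pmatrix}.\tag{2}$$

Here $A$ and $B$ are Gaussian unitary matrices with entry variance $v$, and $W$ is a complex Ginibre matrix with entry variance $u$. The three are independent. Since $\sigma_3H^\dagger\sigma_3=H$, the matrix belongs to the Q-symmetric class of Ref. [7].

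For $v=0$ the eigenvalues are $\pm\sqrt{\kappa^2-E_j^2}$, where $E_j$ are the singular values of $W$. They form a cross with the EP at its center when $\kappa$ lies inside the band of the $E_j$. We therefore take

$$\kappa=\mu\sqrt n,\qquad \mu,u,v>0\ \text{fixed}.$$

The perturbations $A,B$ then have norms of the order of the bandwidth. We choose the energy unit so that $1/u+1/v=1$, and write $\sigma=u+v=uv$ and $\tau=(u-v)/\sigma$.

Equation (2) is also the random-matrix model of the Wilson Dirac operator [8]. Its joint eigenvalue density was found by Kieburg, Verbaarschot and Zafeiropoulos [9], and its finite-$n$ Pfaffian structure by Kieburg [10]. Those works take the limit in which $v/u$ and $\kappa^2/u$ are $O(1/n)$, where the band contains no EP of the kind above. Our new result is the limit at the EP.

***Small random matrices.***—For $n=1$, write the eigenvalues as $z,z'=m\mp\sqrt y$. Then $y=d^2-|W|^2$, where $m$ and $d$ are independent Gaussians of variance $v/2$ and means $0$ and $\kappa$. Completing the square in $d$ gives the density of $(m,y)$:

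$$\Phi(z,z')=\frac{e^{-\kappa^2/\sigma}}{\sqrt\pi\,\sigma}\,e^{-\tau(z^2+z'^2)/4}\,e^{-zz'/2}\,{\rm Prob}(\delta^2>y).\tag{3}$$

Here $\delta$ is Gaussian with mean $\bar\delta=\kappa/v$ and variance $1/2$. The density is continuous and positive at $y=0$. Since the spacing is $s=2\sqrt{|y|}$, this reproduces the linear repulsion of Ref. [7].

The small matrix determines the large one. Let $(z_j,z_j')$ be the spectra of $n$ independent $2\times2$ copies with the same $\kappa,u,v$. Every bounded symmetric function $\phi$ of $2n$ eigenvalues satisfies

$$Z_n\langle\phi\rangle_H=\langle\phi\,\mathcal R\rangle_{\rm copies},\qquad \mathcal R=\frac{\Delta(z_1,z_1',\dots,z_n,z_n')}{\prod_j(z_j'-z_j)},\tag{4}$$

where $\Delta$ is the Vandermonde determinant and $Z_n$ is a constant. This is a form of the density of Ref. [9]. Section S1 gives a short independent proof.

***Large random matrices.***—We represent each conjugate pair by its member in the upper half-plane $\mathbb C_+$. Correlation functions are densities with respect to length on $\mathbb R$ and area on $\mathbb C_+$. For $\mu^2<4(u+v)$, define $\gamma\in(0,\pi/2)$ by

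$$\tan\gamma=\frac vu\,\frac{\sqrt{4(u+v)-\mu^2}}{\mu}.\tag{5}$$

Let $f_\alpha(z)=\exp(-e^{2i\alpha}z^2/4)$ and $g_\alpha(z)=e^{-i\alpha}zf_{-\alpha}(z)$, and set

$$\begin{aligned}D(z,w)&=\frac1{4\pi^{3/2}}\int_{-\gamma}^{\gamma}\big[f_\alpha(z)g_\alpha(w)-g_\alpha(z)f_\alpha(w)\big]d\alpha\\&=\frac{ie^{zw/2}}{4\pi}\Big[{\rm erf}\frac{e^{i\gamma}z+e^{-i\gamma}w}2-{\rm erf}\frac{e^{-i\gamma}z+e^{i\gamma}w}2\Big].\end{aligned}\tag{6}$$

The second line follows on taking $(e^{i\alpha}z+e^{-i\alpha}w)/2$ as the integration variable.

We also need an operation $\epsilon$, applied under the integral in Eq. (6). On $\mathbb C_+$ it is $\epsilon p(z)=ie^{-|z|^2/2}p(\bar z)$. On the real axis it is

$$\begin{aligned}\epsilon f_\alpha(x)&=-\sqrt\pi\,e^{-i\alpha}\,{\rm erf}(x\cos\alpha)/f_{-\alpha}(x),\\ \epsilon g_\alpha(x)&=e^{i\alpha}\big[\sqrt\pi\,e^{i\alpha}x\,{\rm erf}(x\cos\alpha)+2e^{-x^2\cos^2\alpha}\big]/f_\alpha(x).\end{aligned}\tag{7}$$

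Finally, let $F(z,w)=\frac12{\rm sgn}(w-z)e^{-zw/2}$ if both arguments are real, and $F=0$ otherwise.

**Theorem.** *If $\mu^2<4(u+v)$, then for every $k$ the $k$-point correlation function of $H$ converges as $n\to\infty$ to*

$$R_k={\rm Pf}\big[K(z_a,z_b)\big]_{a,b=1}^k,\qquad K(z,w)=\begin{pmatrix}D&\epsilon_wD\\ \epsilon_zD&\epsilon_z\epsilon_wD-F\end{pmatrix}.\tag{8}$$

*The error is $O(n^{-1/2})$, uniformly on bounded sets. If $\mu^2>4(u+v)$, all correlation functions tend to zero on bounded sets.*

The proof is in Secs. S1 and S2. The parameters of the ensemble enter the limit only through $\gamma$.

For $k=1$, Eq. (8) gives the densities of complex and real levels:

$$\rho_{\mathbb C}(x+iy)=\frac{{\rm erf}(|y|\sin\gamma+x\cos\gamma)+{\rm erf}(|y|\sin\gamma-x\cos\gamma)}{4\pi},\tag{9}$$

$$\rho_{\mathbb R}(x)=\frac{\sin\gamma}{\pi^{3/2}}\,U(x\cos\gamma),\qquad U(t)=e^{-t^2}+\sqrt\pi\,t\,{\rm erf}\,t.\tag{10}$$

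For Eq. (10), note that the even part in $\alpha$ of $f_\alpha\epsilon g_\alpha-g_\alpha\epsilon f_\alpha$ equals $2\partial_\alpha[\sin\alpha\,U(x\cos\alpha)]$.

The disorder thus opens the imaginary arm of the cross into two wedges $|x|<|y|\tan\gamma$, filled with density $1/2\pi$. The real arm remains, with a density growing like $|x|$. The two parts of the spectrum still meet at the origin, which is the EP in the sense of Ref. [7].

Ginibre statistics return deep inside the wedges. If $z,w=iY+O(1)$ and $Y\to\infty$, Eq. (6) gives

$$e^{-(|z|^2+|w|^2)/4}|D(z,w)|\le e^{-Y^2\sin^2\gamma+O(Y)},\qquad ie^{-z\bar w/2}D(z,\bar w)\to\frac1{2\pi}.$$

The Pfaffian then reduces to the Ginibre determinant. In particular, the limiting process almost surely has infinitely many levels.

***Level-spacing distributions.***—Take the two eigenvalues closest to the EP, with midpoint $m$ and spacing $s$. We assign them to the symmetry-preserved phase if both are real, and to the symmetry-broken phase if they form a conjugate pair.

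Let $\Omega$ be the smallest disk about the EP containing them, restricted to $\mathbb R\cup\mathbb C_+$. Inclusion–exclusion gives the limiting densities

$$\begin{aligned}p_{\rm SP}(m,s)&=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{\Omega^j}R_{j+2}\big(m-\tfrac s2,m+\tfrac s2,w_1,\dots,w_j\big),\\ p_{\rm SB}(m,s)&=\frac12\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{\Omega^j}R_{j+1}\big(m+\tfrac{is}2,w_1,\dots,w_j\big).\end{aligned}\tag{11}$$

On bounded sets, Hadamard's inequality bounds the $k$-point functions by $C^kk^{k/2}$, uniformly in $n$. The series therefore converge and commute with the limit. Integrating over $m$ and normalizing gives the exact $P_{\rm SP}$ and $P_{\rm SB}$.

**Corollary.** *Uniformly for bounded $m$, both densities in Eq. (11) equal $c(m)s+O(s^2)$. The continuous function $c$ is the same in the two phases, and $c(0)=\sin\gamma/(4\pi^{3/2})$. If the pair is not required to be the closest to the EP, its density in either phase is*

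$$\frac{\sin\gamma}{4\pi^{3/2}}\,e^{-m^2\cos^2\gamma}\,s+O(s^2).\tag{12}$$

The proof is in Sec. S3. Equation (12) shows that linear repulsion belongs to the EP itself, since its coefficient dies out over a distance $1/\cos\gamma$.

***Tight-binding models and higher-order EPs.***—All three lattice models of Ref. [7] have the form $H_{\rm lat}=v_0+H_0+i\kappa\Gamma$. Here $\Gamma^2=1$, and the Hermitian part $H_0$, including the disorder, anticommutes with $\Gamma$. Hence $-i(H_{\rm lat}-v_0)$ has the block form (2) with $A=B=0$, and

$$(H_{\rm lat}-v_0)^2=H_0^2-\kappa^2.$$

Such square-root spectra are well known [11]. Because $H_0^2$ is diagonalizable, the Jordan blocks at $v_0$ have size at most two. The fourth-order EP of Ref. [7] is therefore a pair of second-order ones.

Suppose that the distinct eigenvalues of $H_0^2$ near $\kappa^2$, once unfolded, converge to a stationary simple point process of unit density. Let $\mathcal G(t)$ be the probability that an interval of length $t$ contains none of its points.

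The pair closest to the EP comes from the point nearest to $\kappa^2$. The distance to that point is proportional to $s^2$, and its side decides the phase. By stationarity, $\kappa^2$ is uniformly placed within the gap containing it. The distance therefore exceeds $t$ with probability $\mathcal G(2t)$ on either side, so

$$P_{\rm SP}(s)=P_{\rm SB}(s)=-2\lambda s\,\mathcal G'(\lambda s^2),\tag{13}$$

where $\lambda$ fixes the unit of $s$. This has three consequences.

1. Poisson levels have $\mathcal G=e^{-t}$. At unit mean spacing they give $(\pi/2)se^{-\pi s^2/4}$, which is Eq. (1) with $\tilde\alpha=2$.
2. Wigner–Dyson levels and their finite superpositions have $\ln\mathcal G\sim-{\rm const}\times t^2$ [1,12], so the tail exponent is 4. This holds unconditionally for Eq. (2) with $v=0$, because Wishart bulk levels converge to the sine process [12].
3. Equation (1) holds exactly only if the Hermitian spacing density $\mathcal G''(t)$ has the Brody form $t^{\tilde\alpha/2-1}\exp(-{\rm const}\times t^{\tilde\alpha/2})$. The value $\tilde\alpha=3$ would require a $\sqrt t$ repulsion, which no Wigner–Dyson class has.

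***Discussions.***—In the lattice models, $A$ and $B$ correspond to random gain and loss, which destroys the reduction to a Hermitian problem. The angle $\gamma$ measures this departure. As $\gamma\to0$, the wedges close into the cross. As $\gamma\to\pi/2$, Eqs. (9) and (10) become independent of $x$, and they show the soft gap $\rho_{\mathbb C}\propto|y|$ found numerically in Ref. [5]. The wedge also differs from the known pinch points of non-Hermitian spectra [13], which have no line of real levels and are determinantal.

The theorem is proved for Gaussian disorder in the Q-symmetric class. We have not proved universality beyond this ensemble, nor found the large-$s$ tails for $\gamma>0$. For the lattice models, Eq. (13) takes the local statistics of $H_0$ as input.

***Conclusion.***—The levels at the EP of the ensemble (2) converge to the Pfaffian process (8), which is fixed by one angle. It gives exact spacing distributions and a linear repulsion with equal slopes in the two phases. Whether the K-symmetric classes admit similar families remains open.

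## Supplementary Information

### S1. Finite matrices

*Hermitian identity.* Let $M$ be Hermitian, with diagonal blocks $\pm\kappa$ and a Ginibre off-diagonal block of variance $\beta>0$. Its spectrum is $\mathbf r=(-r_1,r_1,\dots,-r_n,r_n)$ with $r_j^2=\kappa^2+\beta\ell_j$. The $\ell_j>0$ have density $\Delta(\ell)^2e^{-\sum\ell_j}/N_n$, where $N_n=n!\prod_{j<n}j!^2$.

Add an independent Gaussian unitary matrix $G$ of variance $v$. The Harish-Chandra–Itzykson–Zuber integral gives [14]

$$\langle\phi(M+G)\rangle_G=\frac{\big\langle(\phi\Delta)(\mathbf r+\sqrt v\,\boldsymbol\xi)\big\rangle_\xi}{\Delta(\mathbf r)},$$

where the $\xi_i$ are independent standard normals. Since $\Delta(\mathbf r)=\beta^{n(n-1)}\Delta(\ell)^2\prod_j2r_j$, the $\ell_j$ become independent exponentials. Each pair of entries of $\mathbf r+\sqrt v\boldsymbol\xi$ then carries the weight $(z_j'-z_j)/2r_j$. By the case $n=1$, this weight turns the pair into the spectrum of a $2\times2$ copy. This proves Eq. (4) for $M+G$, with $Z_n=\beta^{n(n-1)}N_n$.

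*Continuation.* For polynomial $\phi$, Wick's theorem makes both sides polynomials in $\beta$. The value $\beta=-\sigma$ reproduces the contractions of Eq. (2). Hence Eq. (4) holds for $H$ and polynomial $\phi$, with $Z_n=\sigma^{n(n-1)}N_n$.

To pass to bounded $\phi$, let $\kappa$ be an independent standard Gaussian. Regard $\phi$ as a function of $\kappa$ and the real coefficients of the characteristic polynomial. All these quantities are homogeneous in the underlying Gaussian variables.

The left side of Eq. (4) is an integral over $4n^2+1$ such variables. The right side has $4n+1$, to which we add $2n(n-1)$ unused ones. Since $\mathcal R$ is homogeneous of degree $2n(n-1)$, both sides have the same radial weight $r^{4n^2}e^{-r^2/2}$.

The two angular integrals thus define compactly supported signed measures with equal moments. These coincide by the Weierstrass theorem. Restoring the radius proves Eq. (4) for almost every $\kappa$, and continuity in $\kappa$ proves it for every $\kappa$.

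*Pfaffian form.* Let $\varphi$ be a test function on $\mathbb R\cup\mathbb C_+$, extended by zero, and put $h=1+\varphi$. By Eq. (4) and de Bruijn's formula, $\langle\prod_jh(z_j)\rangle_H$ is proportional to the Pfaffian of the form

$$(p,q)_h=\Big\langle h(z)h(z')\,\frac{p(z)q(z')-p(z')q(z)}{z'-z}\Big\rangle_{n=1}$$

on polynomials of degree below $2n$. Define

$$F_n(x,x')=\tfrac12{\rm sgn}(x'-x)\Phi(x,x'),\qquad \epsilon_np(x)=\int F_n(x,x')p(x')\,dx'$$

on $\mathbb R$, and $\epsilon_np(z)=i\Phi(z,\bar z)p(\bar z)$ on $\mathbb C_+$. Changing variables from $(m,y)$ to the eigenvalues gives

$$(p,q)_h=(p,q)_1+\int\varphi\,(p\,\epsilon_nq-q\,\epsilon_np)+\iint_{\mathbb R^2}F_n(x,x')\,(\varphi p)(x)\,(\varphi q)(x')\,dx\,dx'.$$

The standard Pfaffian algebra [15,10] uses only this expansion and the antisymmetry of $F_n$. It gives Eq. (8) at finite $n$, with $\epsilon_n$, $F_n$ and

$$D_n(z,w)=\sum_{j<n}\big[q_{2j}(z)q_{2j+1}(w)-q_{2j+1}(z)q_{2j}(w)\big].$$

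Here the $q_j$ are skew-orthonormal polynomials for $(\cdot,\cdot)_1$.

To find them, put $\hat p=e^{v\partial^2/2}p$. The Hermitian formula for $n=1$, continued to $\beta=-\sigma$, reads

$$(p,q)_1=\Big\langle\frac{\hat p(-r)\hat q(r)-\hat p(r)\hat q(-r)}{2r}\Big\rangle,\qquad r^2=\kappa^2-\sigma\ell,$$

with $\ell$ a unit exponential. Orthonormality of the Laguerre polynomials $L_j$ then gives (compare Refs. [8,10])

$$q_{2j}=e^{-v\partial^2/2}L_j\Big(\frac{\kappa^2-z^2}\sigma\Big),\qquad q_{2j+1}=(z-v\partial)q_{2j}.$$

### S2. The limit at the EP

*Contour representation.* The Laguerre generating function gives

$$\sum_jt^jq_{2j}(z)=\frac{e^{-\kappa^2t/[\sigma(1-t)]}}{\sqrt{(1-t)(1-\tau t)}}\,e^{(\tau+\zeta)z^2/4},\qquad \zeta=\frac{t-\tau}{1-\tau t}.$$

The series for $q_{2j+1}$ has the additional factor $(1-\zeta)z/(1+\tau)$.

The Pfaffian is unchanged if the first two factors of Eq. (3) are moved from $\Phi$ into $D_n$. We do so, leaving $\Phi=e^{-zz'/2}{\rm Prob}(\delta^2>y)$. Then $F_n\to F$ exponentially fast on bounded sets, and $\epsilon_n=\epsilon$ on $\mathbb C_+$.

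We extract coefficients by Cauchy's formula, sum the geometric series in $j$, and change variables from $t$ to $\zeta$. The result is

$$D_n=\frac1{4\sqrt\pi}\oint\!\!\oint\frac{d\zeta\,d\eta}{(2\pi i)^2}\,\frac{\mathcal W(\zeta)\mathcal W(\eta)}{1-\zeta\eta}\big[a_\zeta(z)b_\eta(w)-b_\zeta(z)a_\eta(w)\big].\tag{S1}$$

Both contours encircle $-\tau$ inside the unit disk, and

$$a_\zeta(z)=\frac{e^{\zeta z^2/4}}{\sqrt{1-\zeta}},\qquad b_\zeta(z)=\sqrt{1-\zeta}\,z\,e^{\zeta z^2/4},$$

$$\mathcal W=t^{-n}\exp\Big(-\frac{\kappa^2}{2\sigma}\frac{1+t}{1-t}\Big)=t^{-n}e^{(\omega-1/2)\bar\delta^2},\qquad\omega=\frac\zeta{\zeta-1}.\tag{S2}$$

Note that $\mathcal W(1/\zeta)=1/\mathcal W(\zeta)$, and that ${\rm Re}\,\omega=1/2$ on the unit circle.

*Steepest descent.* We use the standard double-contour method [14]. Define $\psi_0\in(0,\pi)$ by $1-\cos\psi_0=\mu^2/2\sigma$. For small fixed $\varepsilon>0$, let $\mathcal C$ be the image in the $\zeta$ plane of

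$$t=e^{i\psi-\varepsilon\nu},\qquad \nu=\cos\psi-\cos\psi_0,\qquad|\psi|\le\pi.$$

It lies in ${\rm Re}\,\zeta<1$. Since $(1+\zeta)/(1-\zeta)=(v/u)(1+t)/(1-t)$, it crosses the unit circle at $\zeta=-e^{\pm2i\gamma}$, with $\gamma$ given by Eq. (5). On $\mathcal C$,

$$\frac{\ln|\mathcal W|}n=\varepsilon\nu-\frac{(1-\cos\psi_0)\sinh\varepsilon\nu}{\cosh\varepsilon\nu-\cos\psi}=-\frac{\varepsilon\nu^2[1+O(\varepsilon^2)]}{\cosh\varepsilon\nu-\cos\psi}\le-\frac{\varepsilon\nu^2}3.\tag{S3}$$

Move $\zeta$ and then $\eta$ onto $\mathcal C$. The pole $\eta=1/\zeta$ is crossed exactly when $|\zeta|>1$, and its residue contains no factor $\mathcal W$. Deforming that part of $\mathcal C$ to the arc $\zeta=-e^{2i\alpha}$, $|\alpha|\le\gamma$, turns the residue term into the first line of Eq. (6).

In the remaining double integral, $1-\zeta\eta$ vanishes only at the two points $\psi=-\psi'=\pm\psi_0$. Near them, its modulus is comparable to the distance from the point in the $(\psi,\psi')$ plane. By Eq. (S3), this integral is $O(n^{-1/2})$, uniformly for bounded $z,w$.

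*Real levels.* It remains to apply $\epsilon_n$ on the real axis, where the limiting integrals need not converge. Put $P(r)=e^{-x(x+2r)/2}p(x+2r)$. Then

$$\epsilon_np(x)=\Big\langle\int_0^{|\delta|}[P(r)-P(-r)]\,dr\Big\rangle.$$

For $p=a_\zeta$ or $b_\zeta$, this converges absolutely and is analytic in ${\rm Re}\,\zeta<1$. So $\epsilon_n$ may be applied under the contour integrals.

The integrand is odd in $r$, so $|\delta|$ may be replaced by $\delta$. The derivative with respect to $\bar\delta$ is then $\langle P(\delta)-P(-\delta)\rangle$, a Gaussian integral:

$$\frac{\partial}{\partial\bar\delta}\begin{pmatrix}\epsilon_na_\zeta(x)\\ \epsilon_nb_\zeta(x)\end{pmatrix}=\frac{2e^{-x^2/4-\omega\bar\delta^2}}{1-\zeta}\begin{pmatrix}-\sinh x\bar\delta\\2\bar\delta\cosh x\bar\delta\end{pmatrix}.\tag{S4}$$

We integrate this from $0$ to $\bar\delta=\mu\sqrt n/v$ and distinguish two regions.

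(i) Where ${\rm Re}\,\omega\ge1/4$, both transforms are bounded and converge exponentially fast to analytic limits. This region contains the arc and neighborhoods of the two crossing points. For ${\rm Re}\,\zeta<0$, dominated convergence identifies the limit as $\int F(x,x')p(x')dx'$. Completing the square gives Eq. (7) for $|\alpha|<\pi/4$, and analyticity extends it to the whole arc.

(ii) Elsewhere on $\mathcal C$, Eqs. (S2) and (S4) give, for bounded $x$,

$$|\mathcal W\epsilon_na_\zeta|+|\mathcal W\epsilon_nb_\zeta|\le e^{C\sqrt n}\max\big(|\mathcal W|,\ |t|^{-n}e^{-\bar\delta^2/2}\big).\tag{S5}$$

The first entry is exponentially small in $n$ by Eq. (S3), because this region avoids the crossing points. The second is at most $\exp[n(2\varepsilon-\mu^2/2v^2)]$, which is exponentially small once $\varepsilon<\mu^2/4v^2$.

The double integral therefore stays $O(n^{-1/2})$ when $\epsilon_n$ acts on one or both variables. Every entry of the kernel converges at this rate, which proves Eq. (8).

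*The case $\mu^2>4\sigma$.* Take both contours on $|t|=e^{-\varepsilon}$. No pole is crossed, and for small $\varepsilon$,

$$n^{-1}\ln|\mathcal W|\le\varepsilon-\frac{\mu^2}{2\sigma}\tanh\frac\varepsilon2<0.$$

The bound (S5) holds on this contour too. Thus $K\to{\rm diag}(0,-F)$, and every Pfaffian tends to zero. ∎

### S3. Linear repulsion

Each point $z$ contributes two rows to the Pfaffian (8), an evaluation row $e_z$ and a row $\epsilon_z$. Let $\Pi(z,z')$ be the Pfaffian with the rows $e_z,e_{z'}$ and those of $w_1,\dots,w_j$. It is entire and antisymmetric in $z,z'$. Hence

$$\Pi(z,z')=(z'-z)\,\Pi_1(m)+O(s^2),$$

where $\Pi_1$ is continuous in the midpoint $m$.

For a conjugate pair with $z=m+is/2$,

$$\tfrac12R_{j+1}=\tfrac i2e^{-|z|^2/2}\,\Pi(z,\bar z)=\tfrac s2e^{-m^2/2}\,\Pi_1(m)+O(s^2).$$

For a real pair $x<x'$, expand $R_{j+2}$ in the term $-F(x,x')$ that joins $\epsilon_x$ to $\epsilon_{x'}$. This term contributes

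$$F(x,x')\,\Pi(x,x')=\tfrac s2e^{-m^2/2}\,\Pi_1(m)+O(s^2).$$

In the remainder, the rows $e_x,e_{x'}$ differ by $O(s)$. So do the rows $\epsilon_x,\epsilon_{x'}$, unless some real $w_i$ lies between $x$ and $x'$. The remainder is therefore $O(s^2)$, except on a set of measure $O(s)$, where it is $O(s)$.

Replacing $\Omega$ by the disk of radius $|m|$ costs another $O(s^2)$. Hadamard's inequality bounds the total error in the $j$th integral by $C^{j+1}j^{j/2}s^2$, which is summable against $1/j!$. The two series in Eq. (11) thus have the same linear term.

For $j=0$ we have $\Pi=D$, and Eq. (6) gives Eq. (12). At $m=0$ the disk is empty and only this term survives, which fixes $c(0)$. ∎
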